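# Diagonal coset conformal field theories by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of F. Xu's theorem on the cosets $SU(N)_{m'+m''}\subset SU(N)_{m'}\times SU(N)_{m''}$. It determines the irreducibility, the identifications, the fusion rules and the statistical dimensions of the coset representations, and it covers the coset $W_N$ algebras with critical parameters. The main tool is a finite average over charge transporters of the subgroup. This average identifies the vacuum representation of the coset and bounds the index at the same time.

## §1. Introduction

The coset construction [GKO] is a principal source of unitary rational conformal field theories. Its basic examples are the diagonal cosets
$$SU(N)_{m'+m''}\subset SU(N)_{m'}\times SU(N)_{m''}.$$
For $m''=1$ they give the coset $W_N$ algebras with critical parameters (cf. [FKW]). Xu determined the representations arising from these cosets, and their compositions, in Th. 4.3 of [X]. The purpose of this paper is to reprove that theorem, for all $N,m',m''$, by a simpler method.

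The proof in [X] has three stages.

1. The vacuum representation of the coset is identified using energy estimates and commutation theorems for unbounded smeared vertex operators.
2. The coset is shown to be *cofinite*: the subgroup net and its commutant generate a subnet of finite index. This uses level-rank conformal inclusions, their branching rules, and commuting squares.
3. Induced sectors are compared by an exhaustion argument with statistical dimensions.

The later general treatments known to us assume cofiniteness ([X2], [L2]), or assume that the coset already has a modular tensor category [DRX]. For $m''=1$ there is also a route through vertex algebras. It requires the identification of the coset with a rational $W$-algebra [ACL] and a comparison of vertex algebra modules with sectors (cf. [T] and the preprint [O]), and both are substantial theorems.

We replace the first two stages by one computation. A charge transporter of the subgroup can pass a small interval on either side, which gives two isometries $t^+$ and $t^-$. They agree on the vacuum sector of the subgroup, and $t^-$ commutes with the observables of the small interval. It follows that a suitable convex combination of the maps $x\mapsto (t^+)^*xt^+$ is the conditional expectation we need. One of these maps is the identity, so the index is finite. The third stage is replaced by the remark that a certain family of sectors is closed under products and subsectors.

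Several ingredients come from earlier work. The operators $(t^+)^*t^-$ are the central elements of Fredenhagen, Rehren and Schroer [FRS], and their eigenvalues are Rehren's statistics characters [R]. In physics they are Verlinde lines (cf. [PZ]). Reading off an index bound from the identity term of an average is an idea found in Bischoff's work on hypergroup actions [Bi]. We have not seen these ideas used to prove cofiniteness. The use of induced sectors for cosets, including formula (4.2) and the irreducibility of $a_{1\otimes\alpha}$ below, is due to Xu [X].

The paper is arranged as follows. In §2 we state the results we quote on nets and loop groups, define the coset, and find its vectors of energy zero. §3 contains the averaging argument. In §4 we recall the general theory of induced sectors and prove the main result, Th. 4.3. No result of [X] is used, and no theorem on the representations of coset nets is quoted.

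## §2. The diagonal coset

### 2.1 Nets and sectors

A *net* is an irreducible conformal precosheaf on $S^1$ in the sense of [GL]. We write $\Omega$ for the vacuum vector, $\omega$ for the vacuum state, $I'$ for the interval complementary to $I$, and $\mathbf G$ for the universal cover of $PSL(2,\mathbb R)$. The following facts about a net $A$ are in [GL].

- $\Omega$ is cyclic and separating for $A(I)$, and Haag duality $A(I)'=A(I')$ holds.
- $A(I)$ is generated by the $A(I_0)$ with $\overline{I_0}\subset I$. It is a type $III_1$ factor unless the Hilbert space is one dimensional.
- The modular group of $(A(I),\Omega)$ is given by the dilations $U_t$ of $I$, and these fix only the multiples of $\Omega$.

The last fact implies
$$\frac1R\int_0^R U_t^*\,y\,U_t\,dt\longrightarrow \omega(y)1\quad\text{strongly as }R\to\infty,\qquad y\in A(I).\tag{2.1}$$
Indeed the averages are bounded and lie in $A(I)$. They converge on $\Omega$ by the mean ergodic theorem, hence on the dense set $A(I')\Omega$.

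A covariant representation $\pi=\{\pi_J\}$ determines a localized sector of $A(I)$. The localized sectors of finite statistical dimension $d$ are finite sums of irreducible ones. They are closed under sums, products, conjugates and subsectors (cf. §2 of [GL]). We write $1$ for the identity sector, $\prec$ for "is a subsector of", and $\langle x,y\rangle=\dim\operatorname{Hom}(x,y)$. Frobenius duality reads
$$\langle xy,z\rangle=\langle x,z\bar y\rangle=\langle y,\bar xz\rangle .$$
For a tensor product of two factors, $d_{x\otimes y}=d_xd_y$ and $\langle x\otimes y,x'\otimes y'\rangle=\langle x,x'\rangle\langle y,y'\rangle$.

A net is *strongly additive* if $A(I)=A(I_1)\vee A(I_2)$ whenever $I_1,I_2$ are obtained from $I$ by removing a point. For such a net, intertwiners of localized endomorphisms of $A(I)$ are the same as intertwiners of the corresponding representations (cf. Lemma 2.4 of [BE]).

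If the space of intertwiners between two covariant representations is finite dimensional, its elements also intertwine the actions of $\mathbf G$. This is because conjugation gives a bounded finite dimensional representation of $\mathbf G$ on that space, and such a representation is trivial.

### 2.2 Loop groups

Fix $N\ge2$. Let $\varpi_1,\dots,\varpi_{N-1}$ be the fundamental weights of $SU(N)$. Put $\varpi_0=0$ and $\rho=\sum\varpi_r$, and let roots have squared length $2$. The weights of level $\ell$ are
$$\lambda=\sum_{r=0}^{N-1}n_r\varpi_r,\qquad n_r\in\mathbb Z_{\ge0},\qquad \sum n_r=\ell .$$
The color and conformal weight of $\lambda$ are
$$\tau(\lambda)=\sum rn_r \bmod N,\qquad h_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(\ell+N)} .$$
The group $\mathbb Z_N$ acts by permuting the $n_r$ cyclically. Its $r$-th element sends $0$ to $\ell\varpi_r$ and adds $r\ell$ to the color.

Let $S$ be the Kac–Peterson matrix. Let $T$ be diagonal with entries $T_\lambda=e^{2\pi \sqrt{-1}(h_\lambda-c_\ell/24)}$, where $c_\ell=\ell(N^2-1)/(\ell+N)$. We use three known results.

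**(A)** (cf. Chap. 13 of [Kac], and [Wal].) The matrix $S$ is symmetric and unitary, $S_{0\lambda}>0$, and $STS=T^{-1}ST^{-1}$. There is a primitive $N$-th root of unity $\zeta$, independent of $\ell$, such that $S_{z\lambda,\mu}=\zeta^{r\tau(\mu)}S_{\lambda\mu}$ for the $r$-th element $z\in\mathbb Z_N$.

**(B)** (Wassermann [W].) The level $\ell$ vacuum representation of $LSU(N)$ defines a net. The weights of level $\ell$ give inequivalent irreducible covariant representations $\pi_\lambda$ of this net. Their sectors satisfy
$$d_\lambda=\frac{S_{0\lambda}}{S_{00}},\qquad \lambda\mu=\sum_\nu N_{\lambda\mu}^\nu\,\nu,\qquad N_{\lambda\mu}^\nu=\sum_\xi\frac{S_{\lambda\xi}S_{\mu\xi}\overline{S_{\nu\xi}}}{S_{0\xi}} .$$
The net is strongly additive (cf. Chap. IV of [TL]). By (A), color is additive under fusion, and the product of the sectors $z0$ and $\lambda$ is $z\lambda$.

**(C)** ([R], [FRS].) Let $\varepsilon(\alpha,\lambda)$ denote the statistics operator. The normalized trace of $\varepsilon(\alpha,\lambda)^*\varepsilon(\lambda,\alpha)^*\in\operatorname{Hom}(\alpha\lambda,\alpha\lambda)$ is
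$$\chi(\alpha,\lambda)=\frac1{d_\alpha d_\lambda}\sum_\nu N_{\alpha\lambda}^\nu\frac{\kappa_\alpha\kappa_\lambda}{\kappa_\nu}\,d_\nu ,$$
where $\kappa$ is the statistics phase. The spin and statistics theorem [GL] gives $\kappa_\lambda=T_\lambda/T_0$. The opposite convention for the braiding would conjugate $\chi$, which does not affect (2.2) below.

The relation in (A) gives $\sum_\nu\overline{S_{\xi\nu}}\,T_\nu^{-1}S_{\nu0}=T_\xi S_{\xi0}T_0$. Inserting Verlinde's formula, we get
$$\sum_\nu N_{\alpha\lambda}^\nu T_\nu^{-1}S_{\nu0}=T_0(STS)_{\alpha\lambda}=T_0T_\alpha^{-1}T_\lambda^{-1}S_{\alpha\lambda}.$$
Hence $\chi(\alpha,\lambda)=S_{00}S_{\alpha\lambda}/(S_{0\alpha}S_{0\lambda})$. Since $S$ is unitary,
$$\sum_\lambda S_{0\lambda}^2\,\chi(\alpha,\lambda)=\delta_{\alpha,0}.\tag{2.2}$$

### 2.3 The coset and its representations

Fix $m',m''\ge1$ and put $m=m'+m''$. Let $G=SU(N)\times SU(N)$ at level $(m',m'')$, and let $H=SU(N)$ be the diagonal subgroup, which has level $m$.

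Latin letters $i=(\Lambda',\Lambda'')$ label the representations $\pi^i$ of $LG$ on $H^i$. Greek letters label the representations $\pi_\alpha$ of $LH$ on $H_\alpha$. The quantities $S_{ij}$, $N_{ij}^k$ and $d_i$ are products over the two factors, and $\tau(i)=\tau(\Lambda')+\tau(\Lambda'')$. The group $\mathbb Z_N$ acts on $\Lambda',\Lambda'',\alpha$ simultaneously.

Restriction to $LH$ gives a finite decomposition
$$H^i=\bigoplus_\alpha H_{i,\alpha}\otimes H_\alpha .$$
Let $exp$ be the set of pairs $(i,\alpha)$ with $H_{i,\alpha}\neq0$. The Sugawara action of $\mathbf G$ splits as $\bigoplus_\alpha U_{i,\alpha}\otimes U_\alpha$. The rotation generator $L_0$ of $U_{i,\alpha}$ is the difference of the Sugawara operators of $G$ and $H$ (cf. [GKO], [W]). The vacuum of $H^0$ is $\Omega=\Omega_{0,0}\otimes\Omega_0\in H_{0,0}\otimes H_0$.

On $H^0$ put
$$A(I)=\pi^0(L_IG)'',\qquad B(I)=\pi^0(L_IH)'',$$
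$$C(I)=B(I)'\cap A(I),\qquad D(I)=C(I)\vee B(I).$$
Let $B_0$ be the level $m$ net on $H_0$. Then $B(I)$ is the image of $B_0(I)$ under $\bigoplus_\alpha1\otimes\pi_{\alpha,I}$.

The algebra $\pi^i(C(I))$ commutes with $\pi^i(B(I))$ and $\pi^i(B(I'))$. By strong additivity it commutes with every $\pi^i(B(J))$. Hence $C$ is isotonous, and
$$\pi^i(x)=\bigoplus_\alpha\pi_{i,\alpha}(x)\otimes1,\qquad x\in C(I).$$
The $\pi_{i,\alpha}$, with the actions $U_{i,\alpha}$, are the covariant representations of the coset studied in [X].

### 2.4 Vectors of energy zero

The next two lemmas concern only affine Lie algebras. They go back to §2.7 of [KW], and we include short proofs.

**Lemma 2.1.** *On $H_{j,\beta}$ we have $L_0\ge0$. The kernel of $L_0$ is one dimensional if $(j,\beta)=z(0,0)$ for some $z\in\mathbb Z_N$, and is zero otherwise.*

*Proof.* Let $j=(\Lambda',\Lambda'')$ and $\Lambda=\Lambda'+\Lambda''$. An orthonormal basis of $H_{j,\beta}$ is given by highest weight vectors in $H^j$ for the diagonal affine algebra, of finite weight $\beta$ and definite depth $n$. On such a vector $L_0$ has eigenvalue
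$$e=h_{\Lambda'}+h_{\Lambda''}+n-h_\beta .$$

Let $\hat\beta$ be the affine weight of this vector, and $\hat\Lambda$ that of the product of the two highest weight vectors. Then $\mu=\hat\Lambda-\hat\beta$ is a sum of affine simple roots. With $\hat\rho$ the affine Weyl vector, we have
$$(\hat\beta+2\hat\rho,\hat\beta)=2(m+N)(h_\beta-n),\qquad(\hat\Lambda+2\hat\rho,\hat\Lambda)=2(m+N)h_\Lambda .$$

Put $x'=\Lambda'/m'$, $x''=\Lambda''/m''$ and $q(x)=2(\rho,x)-N|x|^2$. At level $\ell$ one has $2h_{\ell x}=\ell|x|^2+\ell q(x)/(\ell+N)$. We also have
$$m'|x'|^2+m''|x''|^2-m|\Lambda/m|^2=\frac{m'm''}{m}|x'-x''|^2 .$$
Combining these identities gives
$$2(m+N)e=(\hat\Lambda+\hat\beta+2\hat\rho,\mu)+m'm''\left(|x'-x''|^2+\frac{q(x')}{m'+N}+\frac{q(x'')}{m''+N}\right).$$

The first term is positive unless $\mu=0$, because $\hat\Lambda$ and $\hat\beta$ are dominant. The points $x',x''$ lie in the simplex with vertices $\varpi_0,\dots,\varpi_{N-1}$. The function $q$ is strictly concave, and $q(\varpi_r)=r(N-r)-r(N-r)=0$. So $q$ is positive on the simplex away from its vertices.

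Thus $e\ge0$, with equality exactly when $\mu=0$ and $x'=x''=\varpi_r$ for some $r$. In that case $(j,\beta)=(m'\varpi_r,m''\varpi_r,m\varpi_r)$, and the vector is a multiple of the product of the highest weight vectors. ∎

**Lemma 2.2.** *The pair $(i,\alpha)$ lies in $exp$ if and only if $\tau(i)=\tau(\alpha)$. In that case $H_{i,\alpha}$ is infinite dimensional, and*
$$\lim_{s\downarrow0}\frac{\operatorname{Tr}_{H_{i,\alpha}}e^{-sL_0}}{\operatorname{Tr}_{H_{0,0}}e^{-sL_0}}=d_id_\alpha .$$

*Proof.* All finite weights of $H^i$ have color $\tau(i)$, so the condition is necessary.

Let $c=c_{m'}+c_{m''}-c_m>0$, and put $Z_{i,\alpha}(t)=\operatorname{Tr}_{H_{i,\alpha}}e^{-2\pi t(L_0-c/24)}$. The modular transformation law of branching functions (cf. Th. A of [KW]) states that
$$Z_{i,\alpha}(t)=\sum_{j,\beta}S_{ij}\overline{S_{\alpha\beta}}\,Z_{j,\beta}(1/t).$$
By Lemma 2.1 and (A),
$$\lim_{t\downarrow0}e^{-\pi c/(12t)}Z_{i,\alpha}(t)=\sum_{z\in\mathbb Z_N}S_{i,z0}\overline{S_{\alpha,z0}}=S_{i0}S_{\alpha0}\sum_{r=0}^{N-1}\zeta^{r(\tau(i)-\tau(\alpha))}.$$
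If the colors agree, this equals $NS_{i0}S_{\alpha0}>0$. The remaining assertions follow. ∎

In particular $\mathbb Z_N$ preserves $exp$.

## §3. Averaging over charge transporters

### 3.1 The projection onto the vacuum sector of the subgroup

In this section $S$ is the matrix at level $m$, and $p_\lambda=S_{0\lambda}^2$. Note that $\sum_\lambda p_\lambda=1$. Fix intervals $I_0,I$ with $\overline{I_0}\subset I$, and put $K=I_0'$.

**Lemma 3.1.** *There are isometries $t_\lambda\in B_0(I)\cap B_0(K)$, with $t_0=1$, such that for every $\alpha$*
$$\sum_\lambda p_\lambda\,\pi_{\alpha,I}(t_\lambda)^*\,\pi_{\alpha,K}(t_\lambda)=\delta_{\alpha,0}\,1 .$$

*Proof.* The set $I\cap K$ consists of two intervals $I_1,I_2$. Realize all the sectors on $H_0$ as endomorphisms localized in an interval whose closure lies in $I_1$.

Choose a unitary $u$ such that $\operatorname{Ad}u\circ\lambda$ is localized in $I_2$. Both endomorphisms are trivial on $B_0(I')$ and on $B_0(I_0)$. So $u\in B_0(I)\cap B_0(K)$ by Haag duality. Choose an isometry $r\in\operatorname{Hom}(1,\lambda\bar\lambda)\subset B_0(I_1)$, and put $t_\lambda=ur$. For $\lambda=0$ take $u=r=1$.

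Passing from $I_1$ to $I_2$ inside $I$, and passing inside $K$, one moves in opposite directions. Hence $u^*\alpha_I(u)$ and $u^*\alpha_K(u)$ are, by definition, the two opposite statistics operators (cf. [FRS], or §2.2 of [BE]). With a suitable numbering of $I_1,I_2$,
$$u^*\alpha_I(u)=\varepsilon(\alpha,\lambda),\qquad u^*\alpha_K(u)=\varepsilon(\lambda,\alpha)^* .$$
Since $\alpha_I(r)=\alpha_K(r)$, we obtain
$$\alpha_I(t_\lambda)^*\alpha_K(t_\lambda)=\alpha(r)^*\,\varepsilon(\alpha,\lambda)^*\varepsilon(\lambda,\alpha)^*\,\alpha(r).$$
The right side is the normalized partial trace over $\lambda$. It lies in $\operatorname{Hom}(\alpha,\alpha)=\mathbb C$, so it equals the full normalized trace $\chi(\alpha,\lambda)$. Now apply (2.2). ∎

### 3.2 The vacuum representation and the index

Let $P$ be the projection of $H^0$ onto $H_{0,0}\otimes H_0$. It commutes with $\mathbf G$ and with every $D(I)$.

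**Proposition 3.2.**

*(1) We have $D(I)=A(I)\cap\{P\}'$. The map $y\mapsto yP$ is an isomorphism of $D(I)$ onto $\pi_{0,0}(C(I))\,\bar\otimes\,B_0(I)$.*

*(2) The vector $\Omega_{0,0}$ is cyclic for $\pi_{0,0}(C(I))$. Thus $\pi_{0,0}$ is the vacuum representation of the coset net.*

*(3) There is a normal conditional expectation $E:A(I)\to D(I)$ with $E(x)\Omega=Px\Omega$, and $E(x)\ge p_0x$ for all $x\ge0$. In particular $D(I)\subset A(I)$ has finite index.*

*Proof.* Each $t_\lambda$ acts on $H^0$ in two ways:
$$t_\lambda^+=\bigoplus_\alpha1\otimes\pi_{\alpha,I}(t_\lambda)\in A(I),\qquad t_\lambda^-=\bigoplus_\alpha1\otimes\pi_{\alpha,K}(t_\lambda)\in A(K).$$
On the summand $\alpha=0$ both act as $1\otimes t_\lambda$, so $t_\lambda^+P=t_\lambda^-P$. By Lemma 3.1, $\sum_\lambda p_\lambda(t_\lambda^+)^*t_\lambda^-=P$.

For $x\in A(I_0)$ define
$$\Phi(x)=\sum_\lambda p_\lambda\,(t_\lambda^+)^*\,x\,t_\lambda^+\in A(I).$$
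By locality $x$ commutes with $t_\lambda^-$. Therefore
$$\Phi(x)P=\sum_\lambda p_\lambda(t_\lambda^+)^*\,x\,t_\lambda^-P=\sum_\lambda p_\lambda(t_\lambda^+)^*t_\lambda^-\,xP=PxP.\tag{3.1}$$
Applying this to $x^*$ and taking adjoints shows that $\Phi(x)$ commutes with $P$.

Ad (1): Put $F=A(I)\cap\{P\}'$, so that $D(I)\subset F$. The map $y\mapsto yP$ is injective on $F$, because $\Omega$ is separating. Its image commutes with $1\otimes B_0(I')$. By Haag duality for $B_0$,
$$1\otimes B_0(I)\subset FP\subset\mathbb B(H_{0,0})\,\bar\otimes\,B_0(I).$$
The splitting theorem of Ge and Kadison [GK] says that if $M$ is a factor, every von Neumann algebra between $1\otimes M$ and $\mathbb B(\mathcal H)\,\bar\otimes\,M$ has the form $X\,\bar\otimes\,M$. So $FP=X\,\bar\otimes\,B_0(I)$.

If $y\in F$ and $yP\in X\otimes1$, then $y$ commutes with $B(I)$ by injectivity. That is, $y\in C(I)$. Hence $X=\pi_{0,0}(C(I))$ and $F=D(I)$.

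Ad (2): By (3.1), $Px\Omega=\Phi(x)\Omega\in D(I)\Omega$ for $x\in A(I_0)$. These vectors are dense in $H_{0,0}\otimes H_0$. The claim now follows from (1).

Ad (3): The modular group of $A(I)$ preserves $D(I)$. Takesaki's theorem [Ta] gives a normal conditional expectation $E$ onto $D(I)$ such that $E(x)\Omega$ is the projection of $x\Omega$ onto $\overline{D(I)\Omega}=PH^0$.

For $x\in A(I_0)$ we have $E(x)\Omega=\Phi(x)\Omega$, so $E(x)=\Phi(x)$. If $x\ge0$, every term of $\Phi(x)$ is positive, and the term $\lambda=0$ is $p_0x$. Thus $E(x)\ge p_0x$ on $A(I_0)_+$, for every $I_0$ with $\overline{I_0}\subset I$.

By Kaplansky's density theorem and the normality of $E$, the inequality holds on all of $A(I)_+$. This is the Pimsner–Popa criterion for finite index (cf. [L1]). ∎

By (2) and Lemma 2.2, $C$ is a nontrivial net on $H_{0,0}$. So $C(I)$ and $D(I)$ are type $III$ factors. Also $D(I)'\cap A(I)=C(I)'\cap C(I)=\mathbb C$. From now on we identify $D$ with the tensor product net $C\otimes B_0$.

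*Remark.* The proof of Prop. 3.2 did not use that the embedding is diagonal. It applies to any $H\subset G$ in which both groups are products of special unitary groups. So the cofiniteness assumed in [X2] always holds for such pairs.

### 3.3 Strong additivity

The theory of induced sectors in [BE] assumes that the smaller net is strongly additive, so we check this. For split nets the corresponding statement is due to Longo [L2] (cf. also [X3]). The hypothesis can also be avoided, as explained in §2.2 of [X2].

**Lemma 3.3.** *The nets $D$ and $C$ are strongly additive.*

*Proof.* Identify $S^1$ with $\mathbb R\cup\{\infty\}$. Put $J=(0,\infty)$, $J_1=(0,1)$, $J_2=(1,\infty)$ and $Q=A(J)\cap D(J_2)'$. We first show that $Q=A(J_1)$. Clearly $A(J_1)\subset Q$.

Since the index is finite and the factors are of type $III$, there is $w\in A(J_2)$ with $x=wE(w^*x)$ for all $x\in A(J_2)$ (cf. §2.1 of [BE]). Applying both sides to $\Omega$ shows that this condition is equivalent to $wPw^*=1$. For $y\in Q$ put $\Psi(y)=wyw^*$.

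The map $\Psi$ does not depend on $w$. Indeed, let $w_1$ be another choice and put $n=E(w^*w_1)\in D(J_2)$. Then $w_1=wn$ and $w=w_1n^*$, so
$$w_1yw_1^*=wynw_1^*=wyw^* .$$

We use this twice. First, $uw$ is another choice for every unitary $u\in A(J_2)$. Hence
$$\Psi(y)\in A(J)\cap A(J_2)'=A(J_1),$$
by strong additivity and Haag duality for $A$.

Second, let $U_t$ implement the dilation by $e^t$. For $t\ge0$, the element $U_twU_t^*\in A(J_2)$ is another choice. So $\omega(\Psi(y))=\omega(wU_t^*yU_tw^*)$ for all $t\ge0$. Averaging over $t$ and using (2.1) gives
$$\omega(\Psi(y))=\theta\,\omega(y),\qquad\theta=\omega(ww^*)>0 .$$

For $v\in A(J_1)$ we have $\Psi(v^*y)=v^*\Psi(y)$. Therefore $(\Psi(y)\Omega,v\Omega)=\theta\,(y\Omega,v\Omega)$. Since $\Omega$ is cyclic for $A(J_1)$ and separating for $A(J)$, we get $y=\theta^{-1}\Psi(y)\in A(J_1)$.

Prop. 3.2(1) now gives $D(J)\cap D(J_2)'=D(J_1)$. Intersecting with $B(J)'$ gives $C(J)\cap C(J_2)'=C(J_1)$. Taking commutants in the vacuum representations, and using Haag duality and covariance, we obtain strong additivity. ∎

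## §4. The ring structure

### 4.1 Induced sectors

Fix an interval $I$. We quote the following general result (cf. [LR], §3 of [X1], and §§3.3–3.4 of [BE]).

**Theorem 4.1.** *Let $D\subset A$ be a strongly additive subnet of finite index, and fix one of its two braidings. To each localized sector $\lambda$ of $D$ of finite dimension there corresponds an induced sector $a_\lambda$ of $A(I)$, with the following properties.*

*(1) The map $\lambda\mapsto a_\lambda$ preserves the identity, sums, products, conjugates and statistical dimensions.*

*(2) Let $\sigma$ be a localized sector of $A$ of finite dimension, and let $\sigma|_D$ be the sector of the restricted representation. Then $\sigma|_D$ has finite dimension, and*
$$\langle a_\lambda,\sigma\rangle=\langle\lambda,\sigma|_D\rangle,\qquad a_\lambda\sigma=\sigma a_\lambda .$$

By Prop. 3.2 and Lemma 3.3, this applies to our inclusion. Let $\sigma_i$ be the sector of $\pi^i$. Let $(i,\alpha)$ also denote the sector of $\pi_{i,\alpha}$, taken to be zero outside $exp$. In [X] the sectors $a_\lambda$ and $\sigma_i$ are carried over to $D(I)$ by a fixed isomorphism, which does not change the identities between them.

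We have
$$\sigma_i|_D=\sum_\alpha(i,\alpha)\otimes\alpha .\tag{4.1}$$
In particular every $(i,\alpha)$ has finite statistical dimension.

**Lemma 4.2.** *The multiplicity $\langle1,(j,\beta)\rangle$ is $1$ if $(j,\beta)=z(0,0)$ for some $z\in\mathbb Z_N$, and is $0$ otherwise.*

*Proof.* By Lemma 2.1 it suffices to show that $V\mapsto V\Omega_{0,0}$ is a bijection from the intertwiners $\pi_{0,0}\to\pi_{j,\beta}$ onto the kernel of $L_0$ in $H_{j,\beta}$. The map takes values in this kernel, because intertwiners respect $\mathbf G$ (cf. 2.1). It is injective, because $\Omega_{0,0}$ is cyclic.

Conversely, let $\xi$ be a unit vector with $L_0\xi=0$. Since the energy is positive, $\xi$ is $\mathbf G$-invariant. The state it defines on $C(J)$ is normal and dilation invariant, so it equals $\omega$ by (2.1). Hence
$$V_J:\ x\Omega_{0,0}\mapsto\pi_{j,\beta}(x)\xi,\qquad x\in C(J),$$
extends to an isometry intertwining the actions of $C(J)$. By cyclicity, $V_J=V_{\tilde J}$ whenever $J\subset\tilde J$. So $V_J$ is independent of $J$, and it is the required intertwiner. ∎

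### 4.2 The main theorem

**Theorem 4.3.** *Let $N\ge2$ and $m',m''\ge1$, and let $(i,\alpha),(j,\beta)\in exp$.*

*(1) We have $a_{(i,\alpha)\otimes1}=\sigma_i\,a_{1\otimes\bar\alpha}$.*

*(2) We have*
$$\langle(i,\alpha),(j,\beta)\rangle=\#\{z\in\mathbb Z_N:\ z(i,\alpha)=(j,\beta)\}.$$
*In particular, suppose $\mathbb Z_N$ acts freely on $exp$. Then every $\pi_{i,\alpha}$ is irreducible. Two of them are equivalent as covariant representations if and only if their labels lie in the same orbit.*

*(3) We have*
$$(i,\alpha)(j,\beta)=\sum_{(k,\nu)\in exp}N_{ij}^kN_{\alpha\beta}^\nu\,(k,\nu).$$
*If the action is free, the irreducible sectors so obtained correspond bijectively to the orbits $[i,\alpha]$, and*
$$[i,\alpha][j,\beta]=\sum_{[k,\nu]}\Big(\sum_{z\in\mathbb Z_N}N_{ij}^{zk}N_{\alpha\beta}^{z\nu}\Big)[k,\nu].$$

*(4) The Kac–Wakimoto formula holds:*
$$d_{(i,\alpha)}=d_id_\alpha=\lim_{s\downarrow0}\frac{\operatorname{Tr}_{H_{i,\alpha}}e^{-sL_0}}{\operatorname{Tr}_{H_{0,0}}e^{-sL_0}} .$$

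*Proof.* Let $x,y$ denote localized sectors of $C$ of finite dimension. Write $\hat x=a_{x\otimes1}$ and $b_\alpha=a_{1\otimes\alpha}$. By Frobenius duality, Th. 4.1 and (4.1), for all $i$ and $\alpha$,
$$\langle\hat x,\sigma_ib_{\bar\alpha}\rangle=\langle a_{x\otimes\alpha},\sigma_i\rangle=\langle x,(i,\alpha)\rangle.\tag{4.2}$$

By Prop. 3.2(2), the sector $(0,0)$ is the identity. So (4.2) with $i=0$, $\alpha=0$ gives $\langle\hat x,1\rangle=\langle x,1\rangle$. Replacing $x$ by $x\bar y$, we get
$$\langle\hat x,\hat y\rangle=\langle x,y\rangle .$$
Thus $x\mapsto\hat x$ is injective and sends irreducible sectors to irreducible sectors. Its image $\mathcal S$ is therefore closed under subsectors, as well as under sums and products.

Ad (1): By (4.2) and Lemma 4.2, $\langle1,b_{\bar\nu}\rangle=\langle1,(0,\nu)\rangle=\delta_{\nu,0}$. Hence for every weight $\lambda$ of level $m$,
$$\langle b_\lambda,b_\lambda\rangle=\langle1,b_{\bar\lambda\lambda}\rangle=1,$$
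so $b_\lambda$ is irreducible.

If $\tau(\lambda)=0$, then $(0,\bar\lambda)\in exp$ by Lemma 2.2. For an irreducible $x\prec(0,\bar\lambda)$, formula (4.2) gives $\langle\hat x,b_\lambda\rangle>0$. So $b_\lambda=\hat x\in\mathcal S$.

Now let $(i,\alpha)\in exp$, and choose an irreducible $x\prec(i,\alpha)$. The sector $\sigma_i$ is irreducible, so (4.2) gives $\sigma_i\prec\hat x\,b_\alpha$. Consequently
$$\sigma_ib_{\bar\alpha}\prec\hat x\,b_{\alpha\bar\alpha}.$$
Every component of $\alpha\bar\alpha$ has color $0$, so the right side lies in $\mathcal S$. Therefore $\sigma_ib_{\bar\alpha}=\hat y$ for some $y$. By (4.2) again, $\langle x',y\rangle=\langle x',(i,\alpha)\rangle$ for every irreducible localized sector $x'$ of finite dimension. Hence $y=(i,\alpha)$.

Ad (2) and (3): By Th. 4.1,
$$\sigma_ib_{\bar\alpha}\,\sigma_jb_{\bar\beta}=\sum_{k,\nu}N_{ij}^kN_{\alpha\beta}^\nu\,\sigma_kb_{\bar\nu}.$$
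Color is additive, so only pairs $(k,\nu)\in exp$ occur. The first formula in (3) follows from (1) and the injectivity of $x\mapsto\hat x$. In the same way, the conjugate of $(i,\alpha)$ is $(\bar i,\bar\alpha)$.

By Lemma 4.2,
$$\langle(i,\alpha),(j,\beta)\rangle=\langle1,(\bar i,\bar\alpha)(j,\beta)\rangle=\sum_{z\in\mathbb Z_N}N_{\bar ij}^{z0}N_{\bar\alpha\beta}^{z0}=\sum_{z\in\mathbb Z_N}\delta_{zi,j}\,\delta_{z\alpha,\beta}.$$
This is the formula in (2). By Lemma 3.3 and 2.1, it also counts intertwiners of covariant representations, which gives the rest of (2).

If the action is free, each orbit consists of $N$ distinct pairs defining the same irreducible sector. Collecting terms gives the second formula in (3).

Ad (4): Taking statistical dimensions in (1) gives $d_{(i,\alpha)}=d_id_\alpha$. The second equality is Lemma 2.2. ∎

For $m''=1$ the group $\mathbb Z_N$ acts freely on the weights of level one, hence on $exp$. So for every coset $W_N$ algebra with critical parameters, the representations $\pi_{i,\alpha}$ are irreducible. They span a finite dimensional fusion ring, whose structure constants are given by (3).
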